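\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheoremstyle{numbered}{\topsep}{\topsep}{}{}{\bfseries}{}{.6em}{(\thmnumber{#2})}
\theoremstyle{numbered}
\newtheorem{note}[equation]{Note}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\bQ}{\overline{Q}}

\title{The differentials $d_4(h_0^kh_j^3)$ in the Adams spectral sequence for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Throughout, $\A$ is the mod $2$ Steenrod algebra and $\Ext_\A^{s,t}$ stands for $\Ext_\A^{s,t}(\F,\F)$, the $E_2$ term of the mod $2$ Adams spectral sequence (ASS) for spheres. Two families of classes will concern us: the classes $h_j\in\Ext_\A^{1,2^j}$, and the generators $g_i$ of the groups $\Ext_\A^{4,12\cdot2^i}\cong\F$, $i\ge1$ \cite{Lin08}.

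Adams \cite{Ad} found the differentials $d_2(h_j)=h_0h_{j-1}^2\ne0$ for $j\ge4$. The square $h_j^2$ survives exactly when $j\le6$, the last steps being due to Hill, Hopkins and Ravenel \cite{HHR} and to Lin, Wang and Xu \cite{LWX}. The cube $h_j^3$ survives for $j\le4$ \cite{BMT}. Beyond that range it survives only to $E_4$, where
\begin{equation}\label{eq:BX}
 d_4(h_j^3)=h_0^3g_{j-2}\ne0,\qquad j\ge5.
\end{equation}
The case $j=5$ is due to Kan (see \cite{Wu}) and to Isaksen, Wang and Xu \cite{IWX}. The case $j=6$ is due to Wu \cite{Wu}. W.-H.~Lin \cite{Lin98} had shown that $d_4(h_7^3)\ne0$ and had conjectured the general formula, which Burklund and Xu \cite{BX} proved for all $j\ge6$.

Both classes in \eqref{eq:BX} carry towers of $h_0$-multiples, and the Leibniz rule gives $d_4(h_0^kh_j^3)=h_0^{k+3}g_{j-2}$. For $k>0$ this formula could be empty. Its right side might vanish in $\Ext_\A$, or might already have been killed by a $d_2$ or a $d_3$. We show that neither happens below the top of the tower on $h_j^3$.

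\begin{thm}\label{thm:main}
Let $j\ge5$. In the ASS for spheres,
\[
 d_4(h_0^kh_j^3)=h_0^{k+3}g_{j-2}\ne0\ \text{ in }E_4\qquad\text{for all }\ 0\le k\le2^{j-3}-2.
\]
\end{thm}

Thus \eqref{eq:BX} is the first of $2^{j-3}-1$ non-zero differentials. In the stem treated by Wu there are seven of them, on $h_6^3,\dots,h_0^6h_6^3$. We also determine the heights of the two towers.

\begin{thm}\label{thm:height}
Let $j\ge4$. In $\Ext_\A$, we have $h_0^kh_j^3\ne0$ if and only if $k<2^{j-3}$, and $h_0^kg_{j-2}\ne0$ if and only if $k<3\cdot2^{j-4}$.
\end{thm}

So Theorem \ref{thm:main} accounts for every class in the tower on $h_j^3$ except the top one. In the algebraic Novikov spectral sequence we can settle that class too. We need some notation to say this. Let
\[
 P=\F[t_1,t_2,\dots],\qquad Q=\F[q_0,q_1,\dots],
\]
where $t_i$ and $q_i$ have \emph{weight} $2^i-1$. The coproduct of $P$ and its right coaction on $Q$ are
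\[
 t_n\longmapsto\sum_it_i\otimes t_{n-i}^{2^i},\qquad
 q_n\longmapsto\sum_iq_i\otimes t_{n-i}^{2^i}\qquad(t_0=1).
\]
Let $Q^k$ be the part of $Q$ of polynomial degree $k$. For a comodule $M$ let $H^s(M)_n$ be the weight $n$ part of $\Ext_P^s(\F,M)$. Then $H^s(\F)_n\cong\Ext_\A^{s,n}$, and we write $\h_i$, $\g_i$, $\mathsf c_0$, $\mathsf e_0$ for the classes corresponding to $h_i$, $g_i$, $c_0$, $e_0$. Filtering the cobar complex of $BP_*BP$ by the powers of $I=(2,v_1,v_2,\dots)$ gives the algebraic Novikov spectral sequence
\[
 H^s(Q^k)_n\Longrightarrow\Ext_{BP_*BP}^{s,2n}(BP_*,BP_*),\qquad
 d_r\colon(s,k,n)\longmapsto(s+1,k+r-1,n).
\]
From now on we put
\[
 m=j-3,\qquad K=2^m.
\]
The counterparts of $h_0$, $h_j^3$ and $g_{j-2}$ in this spectral sequence are $q_0$, $\h_{m+2}^3$ and $\g_m$. The last two have weight $12K$.

\begin{thm}\label{thm:novikov}
Let $j\ge5$. In the algebraic Novikov spectral sequence, $d_4(q_0^k\h_{m+2}^3)=q_0^{k+3}\g_m$ is non-zero if and only if $k\le K-2$. The class $q_0^{K-1}\h_{m+2}^3$ survives to a non-zero element of order $2$ in $\Ext_{BP_*BP}^{3,3\cdot2^j}(BP_*,BP_*)$.
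\end{thm}

One question is left open. For $j=5$ the range in Theorem \ref{thm:main} is exact, since $h_0^6g_3=0$. For $j\ge6$ we do not decide whether $d_4(h_0^{K-1}h_j^3)$ is zero in the classical ASS. Theorem \ref{thm:novikov} suggests that it is.

For small $j$ these towers are within reach of machine computation \cite{BR,IWX}, but we know of no earlier determination for general $j$. Davis \cite{Da} proved non-vanishing results for products with $h_j$. Weinan Lin \cite{WLin} proved vanishing theorems near internal degree $2^j$, in filtrations bounded by a linear function of $j$. The filtrations needed here are exponential in $j$. We take \eqref{eq:BX} as an input, and we follow \cite{BX} in passing to the algebraic Novikov spectral sequence through the motivic cofibre of $\tau$. Our Ext calculations use the Cartan--Eilenberg spectral sequence with coefficients in $Q^k$, whose $E_2$ term is also worked out in \cite[Section 3.1]{WLin}.

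The three theorems follow from four propositions. Section \ref{se:compare} proves the first one.

\begin{prop}\label{prop:compare}
Let $j\ge4$ and $k\le6K$.
\begin{enumerate}
\item If $q_0^k\h_{m+2}^3\ne0$ then $h_0^kh_j^3\ne0$. If $q_0^k\g_m\ne0$ then $h_0^kg_{j-2}\ne0$.
\item For $j\ge5$, the class $\h_{m+2}^3$ survives to $E_4$ in the algebraic Novikov spectral sequence, and $d_4(\h_{m+2}^3)=q_0^3\g_m$.
\item If $h_0^kg_{j-2}$ is zero in $E_4$ of the ASS, then $q_0^k\g_m$ is zero in $E_4$ of the algebraic Novikov spectral sequence.
\end{enumerate}
\end{prop}

Section \ref{se:Ext} contains the general Ext calculations. In Section \ref{se:towers} we use them to find the heights of the towers.

\begin{prop}\label{prop:nonzero}
For $j\ge4$, $q_0^{K-1}\h_{m+2}^3\ne0$ and $q_0^{3K/2-1}\g_m\ne0$.
\end{prop}

\begin{prop}\label{prop:zero}
For $j\ge4$, $h_0^Kh_j^3=0$ and $h_0^{3K/2}g_{j-2}=0$ in $\Ext_\A$.
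\end{prop}

In Section \ref{se:nothit} we rule out the shorter differentials.

\begin{prop}\label{prop:nothit}
For $j\ge5$, the following hold in the algebraic Novikov spectral sequence.
\begin{enumerate}
\item $H^3(Q^{K-1})_{12K}$ is spanned by $q_0^{K-1}\h_{m+2}^3$, and this class survives to a non-zero element of order $2$.
\item $d_2$ is zero on $H^3(Q^K)_{12K}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:height} and \ref{thm:novikov}]
Theorem \ref{thm:height} is the combination of Propositions \ref{prop:compare}\,(1), \ref{prop:nonzero} and \ref{prop:zero}.

Let $j\ge5$. Then $K+1\le3K/2-1$, so $q_0^{K+1}\g_m\ne0$ by Proposition \ref{prop:nonzero}. A $d_2$ hitting this class would start in $H^3(Q^K)_{12K}$, and a $d_3$ would start in $H^3(Q^{K-1})_{12K}$. Proposition \ref{prop:nothit} excludes both. Hence $q_0^{k+3}\g_m$ is non-zero in $E_4$ for $k=K-2$, and therefore for $0\le k\le K-2$. With Propositions \ref{prop:compare}\,(2) and \ref{prop:nothit}\,(1) this gives Theorem \ref{thm:novikov}. With Proposition \ref{prop:compare}\,(3) and \eqref{eq:BX} it gives Theorem \ref{thm:main}.
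\end{proof}

\section{Reduction to the algebraic Novikov spectral sequence}\label{se:compare}

Let $M^{s,k}_n$ be the $E_2$ term of the $\mathbb{C}$-motivic ASS for the sphere in stem $2n-s$, filtration $s+k$ and weight $n$. Let $C\tau$ be the cofibre of $\tau$. We recall three facts.

\begin{note}\label{eq:motivic}
\begin{enumerate}
\item Inverting $\tau$ turns the motivic ASS into the classical ASS tensored with $\F[\tau^{\pm1}]$ \cite{DI}. We write $\rho\colon M^{s,k}_n\to\Ext_\A^{s+k,2n+k}$ for the resulting map.
\item The motivic ASS for $C\tau$ is isomorphic to the algebraic Novikov spectral sequence, with $H^s(Q^k)_n$ in the degree of $M^{s,k}_n$ \cite[Theorem 1.3]{GWX}. Multiplication by $h_0$ corresponds to multiplication by $q_0$; both are induced by $2$, viewed as a map that raises filtration by one.
\item $M^{s,k}_n=0$ for $k<0$, and $M^{s,0}_n\cong\Ext_\A^{s,n}$, with $\rho$ given by $Sq^0$ \cite[Section 2.1]{Is}.
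\end{enumerate}
\end{note}

In particular $\h_{m+2}^3$ and $\g_m$ lift uniquely to $M^{*,0}_{12K}$, and $\rho$ takes the lifts to $h_j^3$ and $g_{j-2}$. The cofibre sequence of $\tau$ gives an exact sequence
\begin{equation}\label{eq:tau}
 H^{s-1}(Q^k)_n\to M^{s+2,k-2}_{n+1}\xrightarrow{\ \tau\ }M^{s,k}_n\to H^s(Q^k)_n\to M^{s+3,k-2}_{n+1}.
\end{equation}
We borrow the following from Lemmas \ref{lem:H0} and \ref{lem:H1}, whose proofs do not depend on this section.

\begin{note}\label{eq:borrow}
$H^0(Q^k)_n=0$ for $n\ne0$, and $H^1(Q^k)_n=0$ for $n$ odd and $k\ne n-1$.
\end{note}

\begin{lemm}\label{lem:rho}
Let $n\ge2$. Then $\rho$ is injective on $M^{s,k}_n$ for $s\le3$. If $n$ is even and $k<n-4$, then $\rho$ is bijective for $s=3$ and injective for $s=4$.
\end{lemm}

\begin{proof}
The map $\rho$ is the colimit of the maps $\tau\colon M^{s,k}_n\to M^{s-2,k+2}_{n-1}$. By \eqref{eq:tau}, the kernel of this map is a quotient of $H^{s-3}(Q^{k+2})_{n-1}$, and its cokernel embeds in $H^{s-2}(Q^{k+2})_{n-1}$. The groups that matter have negative cohomological degree or vanish by \eqref{eq:borrow}.
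\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Put $n=12K$, so that $6K<n-4$. Part (1) follows from Lemma \ref{lem:rho}: the motivic $h_0$-multiples are non-zero, since their images in $H^*(Q)$ are, and $\rho$ is injective on them.

Now consider the differentials from $M^{3,k}_n$ to $M^{4,k'}_n$ with $k'\le6K$. We claim that $\rho$ takes the $r$-cycles in the source bijectively to the classical $r$-cycles, and likewise for the $r$-boundaries in the target. Use induction on $r$. If the boundaries correspond at one stage, then $\rho$ is still injective on the target modulo boundaries. So a class has zero differential exactly when its image does. Since $\rho$ is bijective on the source, the cycles and boundaries correspond at the next stage too.

It follows that \eqref{eq:BX} holds motivically, and that $h_0^kg_{j-2}$ is zero in the motivic $E_4$ whenever it is zero in the classical $E_4$. Mapping to $C\tau$ gives (2) and (3).
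\end{proof}

The same comparison supplies the starting points of our inductions. We use the following entries of the classical table \cite{Ta,BR}:
\begin{gather*}
 \Ext_\A^{3,25}=\Ext_\A^{5,18}=\Ext_\A^{6,9}=\Ext_\A^{6,25}=0,\\
 \Ext_\A^{3,17}=\F(h_0h_3^2),\qquad \Ext_\A^{4,49}=\F(h_0h_4^3),\qquad
 \Ext_\A^{5,50}=\F(h_5d_0)\oplus\F(h_1g_2),\\
 h_0^2h_4^3=0,\qquad h_0^2g_2\ne0,\qquad h_0^3g_2=0.
\end{gather*}

\begin{lemm}\label{lem:low}
\begin{enumerate}
\item $H^2(Q^1)_8=\F(q_0\h_2^2)$ and $H^2(Q^1)_{12}=0$.
\item $H^3(Q^1)_{24}=\F(q_0\h_3^3)$ and $q_0^2\h_3^3=0$.
\item $H^3(Q^2)_8=0$ and $\dim H^3(Q^2)_{24}\le1$.
\item $q_0^2\g_1\ne0$ and $q_0^3\g_1=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:tau} and \eqref{eq:motivic}\,(3), $H^s(Q^1)_n\cong M^{s,1}_n$. Together with Lemma \ref{lem:rho} this gives (1) and (2).

Since $M^{6,0}_9=M^{6,0}_{25}=0$, the group $H^3(Q^2)_n$ equals $M^{3,2}_n/\tau M^{5,0}_{n+1}$ for $n=8,24$. The group $M^{3,2}_n$ embeds in $\Ext_\A^{5,2n+2}$. For $n=24$ the image of $\tau M^{5,0}_{25}$ contains $h_1g_2=Sq^0(h_1g_1\text{ with }h_1\text{ replaced by }h_0)$, that is, $Sq^0(h_0g_1)$. This gives (3).

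Finally $M^{4,2}_{24}$ embeds in $H^4(Q^2)_{24}$, because $M^{6,0}_{25}=0$. So $q_0^2\g_1\ne0$. The motivic class $h_0^3\g_1$ is zero by Lemma \ref{lem:rho}, and (4) follows.
\end{proof}

\section{Calculations of some $\Ext$ groups}\label{se:Ext}

Put $V=Q^1$ and $\bQ=Q/(q_0)$. The reduction of a class $x$ modulo $q_0$ is written $\bar x$. For each comodule $T$ there is an exact sequence
\begin{equation}\label{eq:q0}
 H^s(Q^{k-1}\otimes T)_n\xrightarrow{q_0}H^s(Q^k\otimes T)_n\to H^s(\bQ^k\otimes T)_n\xrightarrow{\delta}H^{s+1}(Q^{k-1}\otimes T)_n.
\end{equation}
The cobar complexes of $Q$ and $\bQ$ come from cosimplicial commutative algebras, so squaring induces ring maps $F$ of $H^*(Q)$ and $H^*(\bQ)$. They double $k$ and the weight, and $F\h_i=\h_{i+1}$, $F\g_i=\g_{i+1}$. Two more ring maps are given by substitution:
\begin{align*}
 \phi&\colon H^s(Q^k)_n\to H^s(\bQ^k)_{2n+k},& q_i&\mapsto q_{i+1},& t_i&\mapsto t_i^2,\\
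 \iota&\colon H^s(\bQ^k)_n\to H^s(Q^{2k})_{n-k},& q_{i+1}&\mapsto q_i^2,& t_i&\mapsto t_i.
\end{align*}
One checks on cochains that
\begin{equation}\label{eq:Frob}
 \phi F=F\phi,\qquad F=\phi\iota\ \text{ on }H^*(\bQ),\qquad \delta F^r=q_0^{2^r-1}F^r\delta.
\end{equation}

Let $DT$ be the comodule obtained from $T$ by doubling the weights and squaring the coefficients of the coaction. Then $\bQ^k$ is $DQ^k$ with weights raised by $k$. The derivation $\partial=\sum_{i\ge0}(\partial/\partial q_i)\otimes q_i$ of $Q\otimes Q$ is a comodule map with $\partial^2=0$. Treating one variable at a time, we find that its cohomology is $\F[q_0^2,q_1^2,\dots]\otimes1$. For $i\ge1$ put
\[
 B^{k,i}=\ker\bigl(\partial\colon Q^k\otimes Q^i\to Q^{k-1}\otimes Q^{i+1}\bigr).
\]
For even $k$, $\partial$ gives an isomorphism $Q^{k+1}\cong B^{k,1}$. In what follows, a group of non-integral weight is zero.

\begin{lemm}\label{lem:ss}
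There are spectral sequences, with $d_r\colon E_r^{a,i}\to E_r^{a+r,i-r+1}$, as follows.
\begin{enumerate}
\item[\textup{(I)}] One converges to $H^*(\bQ^k)_n$. It has $E_2^{a,i}=H^a(Q^k\otimes Q^i)_{(n-k-i)/2}$, and its edge map is $\phi$.
\item[\textup{(II)}] The other converges to $H^*(Q^k\otimes DT)_n$. It has
\[
 E_2^{a,0}=H^a(Q^{\lfloor k/2\rfloor}\otimes T)_{n/2},\qquad
 E_2^{a,i}=H^a(B^{k,i}\otimes T)_{(n-k-i)/2}\quad(i\ge1).
\]
For $T=\F$ and $k$ even, its edge map is $F$.
\end{enumerate}
In both, multiplication by $\h_l$ on $E_2$ corresponds to multiplication by $\h_{l+1}$ on the abutment.
\end{lemm}

\begin{proof}
(Compare \cite[Lemma 3.3]{WLin}.) Let $E=P/(t_1^2,t_2^2,\dots)$. We use the Cartan--Eilenberg spectral sequence of $\F[t_1^2,t_2^2,\dots]\to P\to E$ \cite[A1.3.14]{Ra}, and identify the subalgebra with $P$ by halving weights.

The algebra $\Ext_E(\F,\F)$ is polynomial on the classes $[t_i]$. The connecting map of $0\to\F\to V\to\bQ^1\to0$ identifies it with $\bQ$ as a comodule algebra. Since $E$ coacts trivially on $\bQ^k$, we get (I).

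The coaction of $E$ on $Q$ is $q_i\mapsto q_i\otimes1+q_0\otimes t_i$ for $i\ge1$. So $\Ext_E(\F,Q)$ is the cohomology of $Q\otimes\bQ$ under $q_0\sum_{i\ge1}(\partial/\partial q_i)\otimes q_i$. In degree $0$ this is $\F[q_0,q_1^2,q_2^2,\dots]$, whose part of polynomial degree $k$ is isomorphic to $DQ^{\lfloor k/2\rfloor}$. In degree $i\ge1$, reduction modulo $q_0$ identifies it with the kernel of $\partial$ on $\bQ\otimes\bQ^i$. Since $E$ coacts trivially on $DT$, we get (II).
\end{proof}

The monomials of weight $n$ in $Q^d$ correspond to the ways of writing $n+d$ as a sum of $d$ powers of $2$. Below, the \emph{digits} of an integer are the ones in its binary expansion.

\begin{lemm}\label{lem:H0}
\begin{enumerate}
\item $H^s(Q^k\otimes Q^d)_n=0$ for $s>0$ and $k\ge n$.
\item $H^0(Q^k)$, $H^0(\bQ^k)$ and $H^0(\bQ^k\otimes V)$ are spanned by $q_0^k$, $q_1^k$ and $q_1^k\otimes q_0$ respectively.
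\item $H^0(Q^k\otimes Q^d)_n=0$ if $n+d$ has more than $d$ digits. The same holds if $n>k$ and $Q^d$ has only one monomial of weight $n$. In particular it holds for $n>k$ and $d\le2$.
\item $H^0(Q^3\otimes Q^3)_{21}=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The substitution $q_i\mapsto t_i$ identifies $Q^k$ with the subcomodule of $P$ consisting of the polynomials of degree at most $k$. This is all of $P$ in weights at most $k$, which gives (1). It also gives the first case of (2). The second case follows from (I). The third follows from the second, because the $E$-invariants of $V$ are spanned by $q_0$.

The invariants of $P\otimes Q^d$ are the elements $\hat z=\sum\chi(z_{(1)})\otimes z_{(0)}$ with $z\in Q^d$. Here $\chi$ is the antipode and $z\mapsto\sum z_{(0)}\otimes z_{(1)}$ is the coaction. So $H^0(Q^k\otimes Q^d)_n$ consists of those $z$ of weight $n$ for which all coefficients of $\hat z$ have degree at most $k$. If $z=\prod q_a$ is a monomial, the coefficient of $q_0^d$ is $\prod\chi(t_a)$, which contains the term $t_1^n$. This gives (3).

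In (4) we have $z=\alpha q_3^3+\beta q_2^2q_4$. The coefficient of $q_2q_3^2$ in $\hat z$ is $\alpha t_1^4$, so $\alpha=0$. The coefficient of $q_2^2q_3$ is then $\beta t_1^8$, so $\beta=0$.
\end{proof}

\begin{lemm}\label{lem:H1}
\begin{enumerate}
\item Let $T=\F$ or $V$. Multiplication by $q_0$ is injective on $H^1(Q^k\otimes T)_n$ unless $n=k+1$, and this group has dimension at most one. In particular $q_0^k\h_i\ne0$ for $k<2^i$.
\item Let $n>0$, and let $2^v$ be the largest power of $2$ dividing $n$. Then $H^1(Q^k)_n=0$ unless $n-2^{v+1}<k<n$.
\item Let $K\ge4$, and let $n+1$ be $11K/2$ or $21K/4$. Then $H^1(Q^k\otimes V)_n=0$ for $k\le3K/2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from \eqref{eq:q0} and Lemma \ref{lem:H0}\,(1),\,(2).

For (2) it remains to treat $k\le n-2^{v+1}$, and by (1) we may take $k=n-2^{v+1}$. Then $n-k-1$ is odd, so $E_2^{0,1}=0$ in (II). The group $E_2^{1,0}=H^1(Q^{\lfloor k/2\rfloor})_{n/2}$ is zero if $v=0$, and is zero by induction on $v$ otherwise.

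For (3) we may take $k=3K/2$, again by (1). Filter $V$ by weight. It suffices to show that $H^1(Q^k)_b=0$ for all $b=n+1-2^a>0$. Write $n+1=5K+\epsilon$, where $\epsilon$ is $K/2$ or $K/4$, and let $2^v$ be the largest power of $2$ dividing $b$. If $2^a=4K$, then $b\le k$. If $2^a=\epsilon$, then $b-2^{v+1}=3K$. Otherwise $b>3K$ and $2^v\le\epsilon$, so that $b-2^{v+1}>2K$. In each case (2) applies.
\end{proof}

The next two lemmas let us lower $K$.

\begin{lemm}\label{lem:inj}
Let $k$ and $n$ be even, with $n>3k+2$. Then the maps
\[
 F\colon H^s(Q^{k/2})_{n/2}\to H^s(Q^k)_n,\qquad
 \phi\colon H^s(Q^k)_{(n-k)/2}\to H^s(\bQ^k)_n
\]
are bijective for $s\le2$ and injective for $s=3$.
\end{lemm}

\begin{proof}
In both (I) and (II) the rows with $i$ odd vanish. In both, $E_2^{0,2}$ is contained in $H^0(Q^k\otimes Q^2)_{(n-k-2)/2}$, which is zero by Lemma \ref{lem:H0}\,(3).
\end{proof}

\begin{lemm}\label{lem:surj}
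The map $F\colon H^3(Q^{k/2})_{6K}\to H^3(Q^k)_{12K}$ is onto if $k=K$ and $K\ge4$, or if $k=3K/2$ and $K\ge8$.
\end{lemm}

\begin{proof}
Put $n=(12K-k)/2-1$. This is $11K/2-1$ or $21K/4-1$, and it is odd. By (II) the cokernel of $F$ embeds in $H^1(B^{k,2})_n$. By the definition of $B^{k,2}$ it is enough to show that
\[
 H^0(Q^{k-1}\otimes Q^3)_n=0\qquad\text{and}\qquad H^1(Q^k\otimes Q^2)_n=0.
\]
The number $n+3$ has four digits, with two exceptions. If $k=K=4$, then $n=21$ and Lemma \ref{lem:H0}\,(4) applies. If $k=12$ and $K=8$, then $n+3=44$ has three digits and $n>k-1$. So the first group is zero by Lemma \ref{lem:H0}.

For the second group we use the exact sequence
\begin{equation}\label{eq:Q2}
 0\to V\xrightarrow{q_0}Q^2\to\bQ^2\to0.
\end{equation}
Lemma \ref{lem:H1}\,(3) gives $H^1(Q^k\otimes V)_n=0$. Apply (II) to $H^1(Q^k\otimes\bQ^2)_n=H^1(Q^k\otimes DQ^2)_{n-2}$. Here $E_2^{1,0}=0$ since $n$ is odd, and
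\[
 E_2^{0,1}=H^0(Q^{k+1}\otimes Q^2)_{(n-k-3)/2}.
\]
For $k=K$ the weight is $9K/4-2>K+1$. For $k=3K/2$ it is $15K/8-2$, and $15K/8$ has four digits. In both cases the group is zero by Lemma \ref{lem:H0}\,(3).
\end{proof}

\section{Proofs of Propositions \ref{prop:nonzero} and \ref{prop:zero}}\label{se:towers}

We begin with the tower on $\h_{m+2}^3$. The following lemma contains the first half of Proposition \ref{prop:nonzero}.

\begin{lemm}\label{lem:cube}
Let $K\ge2$. Then $H^2(Q^K)_{12K}=0$. The kernel of $q_0$ on $H^3(Q^{K-1})_{12K}$ is one-dimensional, and it is spanned by $q_0^{K-1}\h_{m+2}^3$.
\end{lemm}

\begin{proof}
By Lemmas \ref{lem:inj} and \ref{lem:low}\,(1), $H^2(Q^K)_{12K}\cong H^2(Q^1)_{12}=0$. So $\delta$ identifies $H^2(\bQ^K)_{12K}$ with the kernel in question. For $K=2$ the assertion is then Lemma \ref{lem:low}\,(2). In general Lemma \ref{lem:inj} gives isomorphisms
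\[
 H^2(\bQ^2)_{24}\xleftarrow{\ \phi\ }H^2(Q^2)_{11}\xrightarrow{F^{m-1}}H^2(Q^K)_{11K/2}\xrightarrow{\ \phi\ }H^2(\bQ^K)_{12K},
\]
whose composite is $F^{m-1}$. By \eqref{eq:Frob}, $\delta$ takes the generator of the last group to $q_0^{K/2-1}F^{m-1}(q_0\h_3^3)=q_0^{K-1}\h_{m+2}^3$.
\end{proof}

We treat $\g_m$ in the same way, by exhibiting the top of its tower as $\delta$ of a class that does not lift to $H^3(Q)$. The step from $K=2$ to $K=4$ is not covered by Lemma \ref{lem:surj} and needs a separate calculation. It uses the classical Massey product
\begin{equation}\label{eq:e0}
 e_0\in\langle h_1,h_2,c_0,h_2\rangle.
\end{equation}
This can be checked in the lambda algebra, where $\lambda_1\lambda_3=0$ and $c_0=\{\lambda_2\lambda_3^2\}$. A defining system is given by
\begin{gather*}
 d(\lambda_6\lambda_3^2)=\lambda_3\cdot\lambda_2\lambda_3^2,\qquad
 d(\lambda_4\lambda_5\lambda_3)=\lambda_2\lambda_3^2\cdot\lambda_3,\qquad
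 d(\lambda_8\lambda_3^2+\lambda_4\lambda_7\lambda_3)=\lambda_1\cdot\lambda_6\lambda_3^2,\\
 d(\lambda_8\lambda_5\lambda_3+\lambda_4\lambda_5\lambda_7)=\lambda_6\lambda_3^2\cdot\lambda_3+\lambda_3\cdot\lambda_4\lambda_5\lambda_3.
\end{gather*}
The resulting cycle has leading admissible term $\lambda_8\lambda_3^3$, which is the entry for $e_0$ in the Curtis table \cite[Section 3.3]{Ra}.

\begin{lemm}\label{lem:24}
\begin{enumerate}
\item $H^3(\bQ^3)_{24}$ is spanned by a class $y$ with $\delta y=q_0^2\g_1$. Modulo $(q_1,q_2)$ this class reduces to $q_3^3\h_0^3$.
\item Multiplication by $\h_4$ is injective on $H^3(Q^3)_8$.
\end{enumerate}
\end{lemm}

\begin{proof}
Filter $\bQ^3$ by weight. This gives a spectral sequence from $\bQ^3\otimes H^*(\F)$ to $H^*(\bQ^3)$. All monomials in $\bQ^3$ have odd weight. The non-zero classes of odd weight at most $21$ in $H^3(\F)$ are $\h_0^3$, $\mathsf c_0$, $\h_0\h_3^2$ and $\h_0\h_2\h_4$. So in degree $3$ and weight $24$ the spectral sequence starts with five generators:
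\[
 a_1=q_1^3\h_0\h_2\h_4,\quad a_2=q_1q_2^2\h_0\h_3^2,\quad a_3=q_2^2q_3\mathsf c_0,\quad
 a_4=q_2^2q_4\h_0^3,\quad a_5=q_3^3\h_0^3.
\]
Their filtrations are $3$, $7$, $13$, $21$ and $21$.

The elements $a_1$ and $a_2$ are hit by $q_1q_2^2\h_0\h_4$ and $q_1q_3^2\h_0\h_3$ respectively.

The element $a_3$ lies in the subcomodule $\langle q_1^2,q_2^2\rangle\otimes\langle q_1,q_2,q_3\rangle$. The first factor is the extension given by $\h_2$. The second is built from $\h_1$, $\h_2$ and a null-homotopy of $\h_1\h_2$, which is unique because $\Ext_\A^{1,6}=0$. A defining system for \eqref{eq:e0} therefore gives a cochain with leading term $a_3$ and coboundary $q_1^3\mathsf e_0$. No shorter differential can hit $q_1^3\mathsf e_0$, since $a_1$ and $a_2$ are boundaries. So $a_3$ supports a non-zero differential with this target.

Since $\h_0^3\h_2=0$, the coaction formula shows that $a_4$ hits $q_2^2q_3\h_0^3\h_3$. This differential is non-zero, because there is no generator with filtration strictly between $13$ and $21$.

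Hence $H^3(\bQ^3)_{24}$ has dimension at most one, and a non-zero class has leading term $a_5$ or $a_4+a_5$. By Lemma \ref{lem:low}\,(4) there is a class $y$ with $\delta y=q_0^2\g_1\ne0$. This proves (1).

We now know all differentials leaving degree $3$, and none of them hits $q_1^2q_2\h_0^3\h_4$. By Lemma \ref{lem:low}\,(3), $H^3(Q^3)_8$ embeds in $H^3(\bQ^3)_8$. The only possible leading term of a class in the latter group is $q_1^2q_2\h_0^3$. Since $\h_0^3\h_4\ne0$, part (2) follows.
\end{proof}

\begin{lemm}\label{lem:y}
$F^ry\ne0$ for all $r\ge0$.
\end{lemm}

\begin{proof}
Modulo $(q_1,q_2)$ the class $Fy$ reduces to $q_3^6\h_1^3$. This is non-zero, because $\h_1^3\ne0$ and every other monomial of degree $6$ in $q_3,q_4,\dots$ has weight greater than $48$. So $\iota y\in H^3(Q^6)_{21}$ is non-zero by \eqref{eq:Frob}. Now $F^{r+1}y=\phi F^r\iota y$, and Lemma \ref{lem:inj} applies to each factor $F$ and to $\phi$.
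\end{proof}

\begin{lemm}\label{lem:48}
$F\bar x=0$ for every $x\in H^3(Q^6)_{48}$.
\end{lemm}

\begin{proof}
We use (II) with $k=6$ and $T=\F$. In weight $48$ and total degree $3$ only $E_2^{3,0}$ and $E_2^{1,2}=H^1(B^{6,2})_{20}$ contribute. We first compute the second group.

It embeds in $H^1(Q^6\otimes Q^2)_{20}$, because $23$ has four digits and so $H^0(Q^5\otimes Q^3)_{20}=0$. Lemma \ref{lem:H1}\,(3) with $K=4$ gives $H^1(Q^6\otimes V)_{20}=0$. By (II) and parity,
\[
 H^1(Q^6\otimes\bQ^2)_{20}\cong H^1(Q^3\otimes Q^2)_9,\qquad H^1(Q^3\otimes\bQ^2)_9=0.
\]
Using \eqref{eq:Q2} twice, we get
\[
 \dim H^1(Q^6\otimes Q^2)_{20}\le\dim H^1(Q^3\otimes V)_9\le1.
\]
The polynomials $q_0q_1$ and $q_0^3q_2+q_0q_1^3$ are invariant modulo squares. Therefore
\[
 u=q_0^2\cdot\partial(q_0q_1)\cdot\partial(q_0^3q_2+q_0q_1^3)
\]
lies in $H^0(B^{6,2})_4$. Filter $Q^2$ by weight. Then $\h_4u\in H^1(Q^6\otimes Q^2)_{20}$ has leading term $q_0^6\h_4\otimes q_1q_2$, which is non-zero by Lemma \ref{lem:H1}\,(1). It cannot be hit, since $H^0(Q^6)$ lies in weight $0$ and $Q^2$ is zero in weight $20$. So $E_2^{1,2}$ is spanned by $\h_4u$.

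The class $u$ belongs to $E_2^{0,2}$ in weight $16$, and $d_3u\in H^3(Q^3)_8$. If $d_3u\ne0$, then $d_3(\h_4u)=\h_4\,d_3u\ne0$ by Lemma \ref{lem:24}\,(2). In that case $x=Fx'$ for some $x'\in H^3(Q^3)_{24}$. If $d_3u=0$, then $u$ detects a class $x''\in H^2(Q^6)_{16}$, and $x=Fx'+\epsilon\h_5x''$ with $\epsilon\in\F$.

By Lemma \ref{lem:24}\,(1), $\delta$ is injective on $H^3(\bQ^3)_{24}$, so $x'$ reduces to zero. Also $F\overline{x''}=\phi\iota\overline{x''}=0$, because $H^2(Q^{12})_{10}=0$ by Lemma \ref{lem:H0}\,(1). In either case $F\bar x=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
By Lemma \ref{lem:cube} only the assertion about $\g_m$ remains. For $m=1$ it is Lemma \ref{lem:low}\,(4). Let $m\ge2$. By \eqref{eq:Frob},
\[
 \delta F^{m-1}y=q_0^{K/2-1}F^{m-1}(q_0^2\g_1)=q_0^{3K/2-1}\g_m.
\]
Suppose this is zero. Then $F^{m-1}y$ is the reduction of a class in $H^3(Q^{3K/2})_{12K}$. By Lemma \ref{lem:surj} that class is $F^{m-2}x$ for some $x\in H^3(Q^6)_{48}$. Lemma \ref{lem:48} now gives $F^my=F^{m-1}\bar x=0$, contrary to Lemma \ref{lem:y}.
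\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
We use the operations $Sq^i\colon\Ext_\A^{s,t}\to\Ext_\A^{s+i,2t}$ \cite[Chapter IV]{BMMS}. They satisfy the Cartan formula and commute with $Sq^0$. We have $Sq^0h_0=h_1$, $Sq^1h_0=h_0^2$ and $h_0h_1=0$. So applying $Sq^a$ to a relation $h_0^ax=0$ gives
\[
 h_0^{2a}\,Sq^0x=h_1^a\,Sq^ax.
\]
For $x=h_i^2$ with $i\ge2$, all $Sq^ax$ with $a>0$ vanish. Starting from $h_0h_2^2=0$ we obtain $h_0^{2^{i-2}}h_i^2=0$. Since $h_j^3=h_{j-1}^2h_{j+1}$, it follows that $h_0^Kh_j^3=0$.

Next start from $h_0^3g_2=0$. The class $Sq^3g_1$ lies in $\Ext_\A^{7,48}$, which is spanned by $h_1h_5P^1h_1$ \cite{Ta}. So $Sq^3g_2=Sq^0Sq^3g_1$ is a multiple of $h_2$ and is killed by $h_1$. Hence $h_0^6g_3=0$. In all later steps $a\ge6$ and $h_1^a=0$. This gives $h_0^{3K/2}g_{j-2}=0$.
\end{proof}

\section{Proof of Proposition \ref{prop:nothit}}\label{se:nothit}

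In this section $K\ge4$. Lemmas \ref{lem:surj} and \ref{lem:low}\,(3) give
\begin{equation}\label{eq:dim}
 \dim H^3(Q^K)_{12K}\le1.
\end{equation}
We shall write down a cochain representing a generator of this group, and a cocycle representing $q_0^{K-1}\h_{m+2}^3$.

Let $C^*$ be the cobar complex of $BP_*BP$. It comes from a cosimplicial commutative ring without $2$-torsion, with cofaces $d^i$. We write $ab$ for the product in the ring $C^s$, and $a\cup b$ for the cup product. The quotient $I^kC^*/I^{k+1}C^*$ is the cobar complex of $Q^k$, and multiplication by $2$ induces $q_0$. In particular $I^kC^*\cap2C^*=2I^{k-1}C^*$.

Let $\alpha=\delta(q_1^3)\in H^1(Q^2)_3$. It is non-zero by Lemma \ref{lem:H0}\,(2), and it is represented by $q_1^2t_1+q_0q_1t_1^2+q_0^2t_1^3$. Since $\eta_Rv_2\equiv v_2+v_1t_1^2+v_1^2t_1$ modulo $2$, the element
\[
 (\eta_Rv_2^3-v_2^3)/v_1\in C^1/2
\]
is a cocycle. It is the one used to define $\beta_3$ in the Adams--Novikov spectral sequence \cite[Chapter 5]{Ra}. It lifts to a cochain $c\in I^2C^1$, whose leading term modulo $q_0$ represents $\phi\alpha\in H^1(\bQ^2)_8$.

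The class $\phi\alpha$ is non-zero, because the edge map of (I) is injective in degree one. By Lemma \ref{lem:H1}\,(1), $H^1(Q^2)_8$ is spanned by $q_0^2\h_3$, which reduces to zero. So $\delta\phi\alpha\ne0$, and Lemma \ref{lem:low}\,(1) gives $\delta\phi\alpha=q_0\h_2^2$.

Put $e=c^{K/4}\in I^{K/2}C^1$. This is a cocycle modulo $2$, so $de=2z$ with $z\in I^{K/2-1}C^2$. By \eqref{eq:Frob}, the leading term of $z$ represents
\[
 \delta F^{m-2}\phi\alpha=q_0^{K/2-1}\h_m^2.
\]
Let $a=d^0e$ and $b=d^2e$. Then $d^1e=a+b-2z$ and $ab=e\cup e$. Hence
\begin{equation}\label{eq:w}
 d(e^2)=2w,\qquad w=-e\cup e+2z(a+b)-2z^2.
\end{equation}
Let $\xi=t_1^{8K}\in C^1$, which represents $\h_{m+3}$. As $t_1$ is primitive, $d\xi=2\vartheta$, where $\vartheta\equiv t_1^{4K}\cup t_1^{4K}$ modulo $2$. Define
\[
 W=\tfrac12\,d(e^2\cup\xi)=w\cup\xi-e^2\cup\vartheta.
\]

\begin{lemm}\label{lem:W}
$W$ is a cocycle in $I^{K-1}C^3$ whose leading term represents $q_0^{K-1}\h_{m+2}^3$. Its class in $\Ext_{BP_*BP}^3(BP_*,BP_*)$ is non-zero and has order $2$.
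\end{lemm}

\begin{proof}
By construction $2W$ is a coboundary, so $W$ is a cocycle. By \eqref{eq:w},
\begin{equation}\label{eq:Wlead}
 W\equiv-2\,z^2\cup\xi\pmod{I^K}.
\end{equation}
The leading term of $z^2\cup\xi$ represents $q_0^{K-2}\h_{m+1}^2\h_{m+3}=q_0^{K-2}\h_{m+2}^3$. This proves the first assertion.

The class $q_0^{K-1}\h_{m+2}^3$ is non-zero by Lemma \ref{lem:cube}. So $W$ is not a coboundary once we know that $H^2(Q^k)_{12K}=0$ for all $k\le K$. For $k=K$ this is in Lemma \ref{lem:cube}. By \eqref{eq:q0} it remains to show that $H^1(\bQ^k)_{12K}=0$ for $1\le k\le K$.

In (I), the group $E_2^{0,1}$ is zero by Lemma \ref{lem:H0}\,(3). Also $E_2^{1,0}=H^1(Q^k)_n$ with $4K<n<8K$. Such an $n$ is not a power of $2$. So, in the notation of Lemma \ref{lem:H1}\,(2), $n-2^{v+1}\ge n/3>K$, and this group is zero too.
\end{proof}

\begin{lemm}\label{lem:Y}
There is a cochain $Y\in I^KC^3$ of weight $12K$ such that $dY\in I^{K+2}C^4$, and whose leading term has non-zero image in $H^3(\bQ^K)_{12K}$.
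\end{lemm}

\begin{proof}
By Proposition \ref{prop:compare}\,(2) there is a cochain $x\in C^3$ representing $\h_{m+2}^3$ with $dx\in I^3C^4$. The leading terms of $2^{K-2}x$ and $z^2\cup\xi$ represent the same class. So there is $u\in I^{K-2}C^2$ with
\[
 2^{K-2}x+z^2\cup\xi\equiv du\pmod{I^{K-1}}.
\]
Put $Y=2^{K-1}x-W-2\,du$. Then $Y\in I^KC^3$ by \eqref{eq:Wlead}, and $dY=2^{K-1}dx\in I^{K+2}C^4$.

Modulo $2$ we have $Y\equiv e\cup e\cup\xi+e^2\cup\vartheta$. So the image of $Y$ in $H^3(\bQ^K)_{12K}$ is $\phi F^{m-2}\gamma$, where
\[
 \gamma=\alpha^2\h_4+F(\alpha)\h_3^2\in H^3(Q^4)_{22}.
\]
By Lemma \ref{lem:inj} it suffices to show that $\gamma\ne0$. Since $\bar\alpha=q_1^2\h_0$ and $\h_1\h_3^2=0$, we have $\bar\gamma=q_1^4\h_0^2\h_4$. In (I) this is represented by
\[
 q_0^4\h_3\otimes q_0^2\in E_2^{1,2}=H^1(Q^4\otimes Q^2)_8.
\]
The multiplication $Q^4\otimes Q^2\to Q^6$ takes this element to $q_0^6\h_3$, which is non-zero by Lemma \ref{lem:H1}\,(1). No differential enters $E_r^{1,2}$. So $\bar\gamma\ne0$.
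\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nothit}]
By \eqref{eq:dim} and Lemma \ref{lem:Y}, the leading term of $Y$ spans $H^3(Q^K)_{12K}$. Its $d_2$ is zero because $dY\in I^{K+2}C^4$. This proves (2).

Lemma \ref{lem:Y} also shows that reduction modulo $q_0$ is injective on $H^3(Q^K)_{12K}$. By \eqref{eq:q0}, $q_0$ therefore annihilates all of $H^3(Q^{K-1})_{12K}$. So this group is spanned by $q_0^{K-1}\h_{m+2}^3$, by Lemma \ref{lem:cube}. The rest of (1) is Lemma \ref{lem:W}.
\end{proof}

\end{document}
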